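\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Cos}{\operatorname{Cos}}
\newcommand{\df}[1]{\textup{\textbf{#1}}}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}

\begin{document}

\title[Associated digraphs]{The associated digraphs of highly arc transitive digraphs with finite fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Praeger and Wormald conjectured that a connected highly arc transitive digraph with Property $Z$ and finite fibers has a complete bipartite associated digraph. Neumann, and independently DeVos, Mohar and \v{S}\'amal, found counterexamples. We determine all sizes that a counterexample can have. One with fibers of size $n$, or with an associated digraph on $2n$ vertices, exists if and only if $n$ is divisible by $8$, by the square of an odd prime, or by $|\PSL_2(p)|$ for a prime $p\equiv5\pmod 8$. We also decide exactly which blow-ups of alternating cycles, and of a class of primitive bipartite digraphs, occur as associated digraphs. Finally, we prove that each valency admits only finitely many associated digraphs, although their size is not polynomially bounded.
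\end{abstract}
\maketitle

\section{Introduction}

In a highly arc transitive digraph, any two arcs of the same length are equivalent under the automorphism group. If such a digraph has two ends, it is assembled from copies of one finite bipartite digraph, its associated digraph. We study which bipartite digraphs can play this role.

Cameron, Praeger and Wormald \cite{CPW} conjectured that only complete bipartite digraphs can. Neumann \cite{N} and, independently, DeVos, Mohar and \v{S}\'amal \cite{DMS} disproved this. The smallest counterexample in both papers has fibers of size $9$. Later M\"oller, Poto\v{c}nik and Seifter \cite{MPS} proved the conjecture for prime valency.

Our main result, Theorem~\ref{thm.main}, settles the conjecture for every fiber size. It fails for fibers of size $n$ exactly when $n$ is divisible by
\[
8,\qquad p^2\ \ (p\text{ an odd prime}),\qquad\text{or}\qquad \tfrac12p(p^2-1)\ \ (p\equiv5\bmod 8\text{ a prime}).
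\]
The same condition decides whether there is a counterexample whose associated digraph has $2n$ vertices, however large its fibers may be. For two families of bipartite digraphs we then determine exactly which members occur (Theorems~\ref{thm.prim} and~\ref{thm.cycle}). We also show that a weak form of the conjecture survives: for each valency, only finitely many associated digraphs occur (Theorem~\ref{thm.finite}).

Sections~\ref{sec.hat}--\ref{sec.aut} contain definitions, the known construction, and two facts about automorphisms. The main theorem is proved in Section~\ref{sec.sizes}. Section~\ref{sec.rem} comments on its relation to earlier work, and Section~\ref{sec.more} contains the further results.

\subsection{Highly arc transitive digraphs}\label{sec.hat}

An \df{$\ell$-arc} is a directed walk with $\ell$ edges. A digraph is \df{highly arc transitive (HAT)} if its automorphism group is transitive on the $\ell$-arcs for every $\ell\ge0$. It has \df{Property $Z$} if there is a surjection $\varphi$ from its vertices onto $\Z$ that increases by $1$ along every edge. The sets $V_i=\varphi^{-1}(i)$ are the \df{fibers}, and the subdigraphs induced on $V_i\cup V_{i+1}$ are the \df{layers}. A \df{line} is a two-way infinite directed path.

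For brevity, a \df{tube} is a connected HAT digraph with Property $Z$ and finite fibers. These are the connected HAT digraphs with two ends \cite[Proposition~4.1]{DMS}. Every automorphism of a tube $D$ changes $\varphi$ by a constant. So all fibers have the same size, and all in- and out-valencies equal one number $d$, the \df{valency}. The components of the layers are all isomorphic to one digraph $\Delta(D)$, the \df{associated digraph}.

\begin{conj}[Cameron, Praeger, Wormald {\cite[Conjecture 3.3]{CPW}}]\label{conj}
The associated digraph of every tube is complete bipartite.
\end{conj}

By a \df{counterexample} we mean a tube that violates Conjecture~\ref{conj}.

\subsection{Twins and the layerwise direct product}\label{sec.twins}

In a bipartite digraph, all edges go from one part, the \df{sources}, to the other, the \df{sinks}. Adapting a term from \cite{N}, we call a finite, connected, edge-transitive bipartite digraph an \df{involver} if it is not complete bipartite. An example is the alternating cycle $AC_{2k}$ for $k\ge3$. Its two parts are copies of $\Z/k\Z$, and the source $u$ is joined to the sinks $u$ and $u+1$.

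For subgroups $A,B$ of a finite group $G$, the digraph $\Cos(G;A,B)$ has sources $G/A$, sinks $G/B$ and edges $(gA,gB)$, $g\in G$. It is an involver if and only if $G=\langle A,B\rangle\ne AB$, and every involver arises in this way.

Two sources, or two sinks, are \df{twins} if they have the same neighbors. The \df{blow-up} $T[s,t]$ is obtained from $T$ by replacing each source by $s$ twins and each sink by $t$ twins. Every involver is a blow-up of a unique twin-free involver.

Part (a) of the next lemma is Construction~2 of \cite{DMS}. In the language of \cite{N}, both parts are layerwise direct products.

\begin{lemma}[\cite{DMS,N}]\label{lem.known}
Let $T$ be an involver with $a$ sources and $b$ sinks.
\begin{enumerate}
\item[(a)] There is a tube with fiber size $ab$ whose layers are isomorphic to $T[b,a]$.
\item[(b)] If a tube has fiber size $n$ and associated digraph $T[s,t]$, then for each $k\ge1$ some tube has fiber size $kn$ and associated digraph $T[ks,kt]$.
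\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the vertices $(i,u,v)$, where $i\in\Z$, $u$ is a source and $v$ is a sink of $T$. Join $(i,u,v)$ to $(i+1,u',v')$ if $(u,v')$ is an edge of $T$. A line $(i,u_i,v_i)_{i\in\Z}$ amounts to an arbitrary sequence of edges $(u_i,v_{i+1})$ of $T$. For each sequence $(g_i)$ in $\Aut(T)$, the map
\begin{equation}\label{eq.auto}
(i,u,v)\mapsto(i,\,g_iu,\,g_{i-1}v)
\end{equation}
is an automorphism, and these maps are transitive on lines. Translation of the first coordinate is also an automorphism, so the digraph is HAT.

(b) Replace each vertex by $k$ copies and each edge by a $K_{k,k}$.
\end{proof}

\subsection{The automorphisms of a tube}\label{sec.aut}

Let $D$ be a tube of valency $d$, and let $K$ be the group of automorphisms that preserve every fiber. It is a closed subgroup of $\prod_i\Sym(V_i)$, hence profinite. By compactness, $K$ is transitive on lines. Fix a line $(z_i)_{i\in\Z}$ with $z_i\in V_i$, the \df{baseline}, and an automorphism $\sigma$ with $\sigma z_i=z_{i+1}$ for all $i$. We use the following subgroups of $K$.
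\begin{itemize}
\item $U_i$ is the stabilizer of $z_i$, and $H=\bigcap_iU_i$.
\item $K_i$ is the pointwise stabilizer of $\bigcup_{j<i}V_j$.
\item $\Gamma$ consists of the elements that move only finitely many vertices.
\end{itemize}
Each $K_i$ is closed and normal in $K$, and $\sigma K_i\sigma^{-1}=K_{i+1}$ has finite index in $K_i$. The group $\Gamma$ is a union of finite normal subgroups of $K$, each contained in some $K_i$. We write $\overline\Gamma$ for its closure.

\begin{lemma}\label{lem.basic}
We have \textup{(a)} $K=H\overline\Gamma$, and \textup{(b)} $[HK_i:HK_{i+1}]=d$ for all $i$.
\end{lemma}

\begin{proof}
(a) In a finite digraph whose in- and out-valencies agree at every vertex, each component is strongly connected. We use this twice.

First, join $u\in V_0$ to $v\in V_0$ if $(u,\sigma v)$ is an edge of $D$. This finite digraph is connected and regular and has a loop at $z_0$. Its two-way infinite walks correspond to the lines of $D$. Hence every arc of $D$ extends to a line that agrees with the baseline in all but finitely many fibers.

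Second, let $\Phi$ be the group induced by $K$ on $V_0$. For $g\in K$, let $g_i\in\Phi$ be the restriction of $\sigma^{-i}g\sigma^i$. The pairs $(g_0,g_1)$ form a subgroup of $\Phi\times\Phi$ that projects onto both factors. They are therefore the edges of a regular digraph on $\Phi$ with a loop at $1$. Being an automorphism is checked layer by layer, so $g\mapsto(g_i)$ is a bijection from $K$ onto the two-way infinite walks of this digraph. If $g_0=1$, then every finite piece of the walk $(g_i)$ can be extended in both directions to reach $1$ and stay there, so $g\in\overline\Gamma$. Thus $\overline\Gamma$ is open.

By compactness, the open subgroup $H\overline\Gamma$ contains $W=U_{-s}\cap\dots\cap U_s$ for some $s$. It is normalized by $\sigma$, so it contains all $\sigma^jW\sigma^{-j}$. Let $g\in K$. By the first step, some $g'\in K$ agrees with $g$ on $z_{-s},\dots,z_s$ and fixes all but finitely many $z_i$. Then $g'^{-1}g\in W$, and $g'\in\sigma^jW\sigma^{-j}$ for large $j$. Hence $g\in H\overline\Gamma$.

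(b) Put $P_i=\bigcap_{j<i}U_j$. Transitivity on lines gives $[P_i:P_{i+1}]=d$. An element of $P_i$ that is trivial on $V_{i-1}$ is the product of its part below $V_{i-1}$, which lies in $H$, and its part above, which lies in $K_i$. So $[P_i:HK_i]$ is finite. Conjugation by $\sigma$ shows that it is independent of $i$. Computing $[P_i:HK_{i+1}]$ in two ways gives the claim.
\end{proof}

\section{The sizes of the counterexamples}\label{sec.sizes}

We begin with the examples. For alternating cycles of length divisible by $4$, half of the vertices in Lemma~\ref{lem.known}(a) can be discarded.

\begin{lemma}\label{lem.half}
For every even $k\ge4$ there is a tube $D_k$ with fiber size $k^2/2$ whose layers are isomorphic to $AC_{2k}[k/2,k/2]$.
\end{lemma}

\begin{proof}
Take the tube of Lemma~\ref{lem.known}(a) for $T=AC_{2k}$, and let $D_k$ be the subdigraph induced on the vertices $(i,u,v)$ with $u\equiv v\pmod2$. Its layers are as stated, so it is connected.

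The automorphisms of $T$ act on sources and sinks by $(u,v)\mapsto(u+c,v+c)$ or by $(u,v)\mapsto(c-u,c+1-v)$. So each $g\in\Aut(T)$ changes the parity of all sources by the same amount $\varepsilon(g)$, and that of all sinks by the same amount $\varepsilon'(g)$. Given a line $(i,u_i,v_i)$ of $D_k$, let $g_i$ map the edge $(0,0)$ to $(u_i,v_{i+1})$. Then
\[
\varepsilon(g_i)\equiv u_i\equiv v_i\equiv\varepsilon'(g_{i-1})\pmod 2.
\]
Hence \eqref{eq.auto} preserves $D_k$, and it maps the line $(i,0,0)$ to the given line. Translation of the first coordinate preserves $D_k$ as well, so $D_k$ is HAT.
\end{proof}

\begin{lemma}\label{lem.exist}
Let $n$ be divisible by $8$, by $p^2$ for an odd prime $p$, or by $p(p^2-1)/2$ for a prime $p\equiv5\pmod8$. Then there is a counterexample with fiber size $n$ and connected layers.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.known}(b), we may assume that $n$ is one of the listed numbers. For $n=8$ take $D_4$. For $n=p^2$ apply Lemma~\ref{lem.known}(a) to $AC_{2p}$.

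In the last case let $G=\PSL_2(p)$, so that $|G|=n$. Let $A$ be a Borel subgroup, of order $p(p-1)/2$, and let $B$ be a dihedral subgroup of order $p+1$. Both orders are even and all involutions of $G$ are conjugate, so we can arrange that $A\cap B\ne1$. Then $|AB|<|A||B|=|G|$. Since $A$ is maximal and $|B|$ does not divide $|A|$, we have $G=\langle A,B\rangle$. Now apply Lemma~\ref{lem.known}(a) to $\Cos(G;A,B)$.
\end{proof}

We turn to the converse. The next lemma is all that we need to know about the tube. Recall that the orbits of a normal subgroup of a transitive group all have the same length.

\begin{lemma}\label{lem.chain}
Let $\Delta$ be the associated digraph of a tube. There are an edge-transitive group $G\le\Aut(\Delta)$ and normal subgroups $G=G_0\ge G_1\ge\dots\ge G_r=1$ with the following property. If $a_i$ and $b_i$ are the lengths of the orbits of $G_i$ on the sources and on the sinks, then
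\begin{equation}\label{eq.chain}
a_i\mid b_{i+1}\qquad(0\le i<r).
\end{equation}
The same group $G$ has a second such chain, with sources and sinks exchanged.
\end{lemma}

\begin{proof}
Let $\Delta$ be the component of the edge $(z_0,z_1)$ in its layer. Let $J$ be its stabilizer in $K$, so that $U_0,U_1\le J$, and let $G$ be the group induced by $J$ on $\Delta$. Let $\alpha_i$ and $\beta_i$ be the lengths of the orbits of $J\cap K_i$ on the sources and on the sinks of $\Delta$. The $K_i$-orbit of $z_0$ has length $[K_iJ:J]\,\alpha_i$, and $\sigma$ maps it onto the $K_{i+1}$-orbit of $z_1$. Therefore
\[
[K_iJ:J]\,\alpha_i=[K_{i+1}J:J]\,\beta_{i+1}.
\]
As $K_{i+1}J\le K_iJ$, it follows that $\alpha_i\mid\beta_{i+1}$.

By Lemma~\ref{lem.basic}(a), there is an $i_0<2$ such that $K_{i_0}$ is transitive on $V_0$ and on $V_1$. Then $J\cap K_{i_0}$ is transitive on both parts of $\Delta$, which have the same size. The group $K_2$ acts trivially on $\Delta$. So we can take $G$, followed by the images of $J\cap K_i$ for $i_0\le i\le2$. Reversing all edges of the tube gives the second chain.
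\end{proof}

The difficult case will be that of involvers in which exactly half of all possible edges are present.

\begin{lemma}\label{lem.dense}
Let $G=\langle A,B\rangle$ be a finite group with $|AB|=|G|/2$. Suppose that $AMB=G$ for every nontrivial normal subgroup $M$.
\begin{enumerate}
\item[(a)] Every nontrivial normal subgroup has orbits of even length on $G/A$ and on $G/B$.
\item[(b)] Suppose that $4$ divides neither $[G:A]$ nor $[G:B]$. Let $M$ be a minimal normal subgroup with orbits of length $2a$ on $G/A$ and $2b$ on $G/B$, where $\gcd(a,b)=1$. Then $\Cos(M;M\cap A,M\cap B)$ is an involver.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Cos(G;A,B)$, every vertex is adjacent to half of the other part. Let $M\ne1$ be normal. Since $AMB=G$, the stabilizer of a vertex is transitive on the set of $M$-orbits in the other part. So the vertex is adjacent to exactly half of each of these orbits. This proves (a).

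In (b), the $M$-orbits of the source $A$ and the sink $B$ therefore span $2ab$ edges. The $M$-orbit of the edge $(A,B)$ lies among them, and its length $[M:M\cap A\cap B]$ is divisible by $2a$ and by $2b$. So this length is $2ab$, and $|(M\cap A)(M\cap B)|=|M|/2$. It remains to show that $M\cap A$ and $M\cap B$ generate $M$.

Suppose not. Then $M$ has a subgroup of index $2$, so it is an elementary abelian $2$-group. Since $a$ and $b$ are odd, $a=b=1$ and $M\cap A=M\cap B$. This subgroup is normal in $\langle A,B\rangle=G$ and lies in $A$, so by hypothesis it is trivial. Thus $M=\{1,\zeta\}$ with $\zeta$ central.

Consider the action on $G/A$. The element $\zeta$ is a product of $[G:A]/2$ transpositions, so it is odd. It commutes with $B$ and exchanges the neighbors of the sink $B$ with the non-neighbors. So $B$ acts in the same way on these two sets, and all elements of $B$ are even. As $[A:A\cap B]=[G:B]/2$ is odd, all elements of $A$ are even too. This contradicts $\zeta\in\langle A,B\rangle$.
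\end{proof}

Li and Seress \cite{LS} classified the primitive permutation groups of squarefree degree. We need the following consequence of their tables. Let $G$ be a nonabelian finite simple group with a maximal subgroup of squarefree index. Then one of the following holds, where $X$ ranges over all such maximal subgroups.
\begin{enumerate}
\item[(1)] $G=\Alt(c)$ with $5\le c\le8$.
\item[(2)] $G=\Alt(c)$ with $c\ge9$. Each $X$ is the stabilizer of a subset, or $c\in\{12,18,20,24,72\}$ and $X$ is the stabilizer of a partition into two halves.
\item[(3)] $G=\PSL_2(p)$ with $p\ge7$ prime.
\item[(4)] $G=\PSL_2(p^2)$ with $p\ge5$ prime, and each $[G:X]$ is $p^2+1$ or $p(p^2+1)/2$.
\item[(5)] $G$ is another group of Lie type, and each $X$ is parabolic.
\item[(6)] $G$ is $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$ or $J_1$, and each $[G:X]$ is divisible by $11$, $11$, $11$, $23$, $23$ or $19$, respectively.
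\end{enumerate}

\begin{prop}\label{prop.simple}
Suppose that an involver has $2a$ sources and $2b$ sinks, where $ab$ is odd and squarefree. Then $4ab$ is divisible by $p(p^2-1)/2$ for some prime $p\equiv5\pmod8$.
\end{prop}

\begin{proof}
Write the involver as $\Cos(G;A,B)$ and use induction on $|G|$. The number of edges is a multiple of $2ab$ and is less than $4ab$. Hence $|AB|=|G|/2$.

Suppose that $ANB\ne G$ for a normal subgroup $N\ne1$. Then the indices of $AN$ and $BN$ are not coprime, so they are $2a'$ and $2b'$ with $a'\mid a$ and $b'\mid b$. Induction applies to $G/N$. If there is no such $N$, Lemma~\ref{lem.dense} lets us apply induction to any proper minimal normal subgroup. So we may assume that $G$ is simple. It is nonabelian because $AB\ne\langle A,B\rangle$, and hence $a,b>1$.

Choose maximal subgroups $X\ge A$ and $Y\ge B$. Their indices are squarefree and have greatest common divisor at most $2$. This excludes cases (4) and (6). It also shows:
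\begin{equation}\label{eq.orbits}
\text{$Y$ has one orbit, or two orbits of equal length, on $G/X$.}
\end{equation}
The same holds with $X$ and $Y$ exchanged. Note that we are done, with $p=5$, whenever $15\mid ab$.

\emph{Case (1).} Here $ab\mid105$. If $15\nmid ab$, then $\{a,b\}$ is $\{3,7\}$ or $\{5,7\}$. But $\Alt(7)$ and $\Alt(8)$ have no subgroups of index $6$ or $10$.

\emph{Case (2).} The indices of $X$ and $Y$ differ, so they are not both stabilizers of partitions. Say $X$ is the stabilizer of a $k$-set, $k<c/2$. If $Y$ is the stabilizer of an $l$-set, we may assume $k\le l<c/2$, and we consider the $k$-subsets of that $l$-set. If $Y$ is the stabilizer of a partition, then $k\ge2$ because $c$ is not squarefree, and we consider the $k$-sets contained in one of the two halves. Either family is nonempty, is invariant under $Y$, and contains fewer than half of all $k$-sets. This contradicts \eqref{eq.orbits}.

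\emph{Case (3).} We use Dickson's list of subgroups \cite[II.8.27]{Hup}. We may assume $p\nmid a$. Then $X$ is a Borel subgroup, so $p+1$ divides $2a$. Hence $(p+1)/2$ is odd, at least $7$, and coprime to $2b$. It therefore divides $|Y|$. So either $Y\cong\Alt(5)$ and $(p+1)/2=15$, in which case $15\mid a$, or $Y$ is dihedral of order $p+1$. In the second case $p(p-1)/2$ divides $2b$. Then $p\equiv5\pmod8$, and $p(p^2-1)/2$ divides $4ab$.

\emph{Case (5).} Let $p$ be the characteristic. A Sylow $p$-subgroup of $Y$ is a Sylow subgroup of $G$ and fixes exactly one point of $G/X$. So exactly one orbit of $Y$ has length prime to $p$, and by \eqref{eq.orbits} $Y$ is transitive. The unipotent radical of $Y$ is normal in $Y$ and fixes a point, so it acts trivially on $G/X$. This contradicts the simplicity of $G$.
\end{proof}

\begin{thm}\label{thm.main}
For a positive integer $n$ the following are equivalent.
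\begin{enumerate}
\item[(a)] Conjecture~\ref{conj} has a counterexample with fibers of size $n$.
\item[(b)] Conjecture~\ref{conj} has a counterexample whose associated digraph has $2n$ vertices.
\item[(c)] $n$ is divisible by $8$, by $p^2$ for an odd prime $p$, or by $p(p^2-1)/2$ for a prime $p\equiv5\pmod8$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem.exist}, (c) implies (a) and (b). The number of sources of the associated digraph divides the fiber size, so it remains to show that (b) implies (c). Assume (b), and assume that $n$ is divisible neither by $8$ nor by the square of an odd prime. Take $G$, $G_i$, $a_i$, $b_i$ from Lemma~\ref{lem.chain}. Let $A$ and $B$ be the stabilizers of the source and the sink of an edge, so that $G=\langle A,B\rangle\ne AB$.

Let $p$ be a prime divisor of $n$, and let $i$ be the largest index with $p\mid a_i$. By \eqref{eq.chain},
\begin{equation}\label{eq.p}
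p\nmid a_{i+1}\qquad\text{and}\qquad p\mid b_{i+1}.
\end{equation}
So $A$ contains a Sylow $p$-subgroup of $G_{i+1}$, and this subgroup fixes no sink. Hence every orbit of $A$ on the sinks has length divisible by $p$. This holds for all primes $p\mid n$, and $A$ is not transitive on the sinks. Therefore $n=4m$ with $m$ odd and squarefree, and $A$ has two orbits of length $2m$ on the sinks.

Let $R$ be a normal subgroup of $G$ that is maximal subject to $ARB\ne G$. There are only two double cosets, so $ARB=AB$. Thus $G/R$, with the images of $A$ and $B$, satisfies the hypotheses of Lemma~\ref{lem.dense}.

Take $p=2$ in \eqref{eq.p}. The group $G_{i+1}$ has orbits of odd length on $G/AR$, so it lies in $R$ by Lemma~\ref{lem.dense}(a). Since $b_{i+1}$ is even, $[BR:B]$ is even, and so $4\nmid[G:BR]$. The second chain of Lemma~\ref{lem.chain} gives $4\nmid[G:AR]$ in the same way.

Now let $j$ be the largest index with $G_j\not\le R$. Let $M$ be a minimal normal subgroup of $G/R$ contained in $G_jR/R$, with orbits of length $2a$ on $G/AR$ and $2b$ on $G/BR$. Then $2a$ divides $a_j$, and hence $b_{j+1}$. Since $G_{j+1}\le R$, the number $2b$ divides $[BG_j:BG_{j+1}]=b_j/b_{j+1}$. Consequently
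\[
4ab\mid b_j\mid n .
\]
In particular $ab$ is odd and squarefree. By Lemma~\ref{lem.dense}(b) there is an involver with $2a$ sources and $2b$ sinks, and Proposition~\ref{prop.simple} gives (c).
\end{proof}

\section{Remarks}\label{sec.rem}

\subsection{On the relation to earlier work}

The counterexamples of sizes $p^2$ and $p(p^2-1)/2$ are instances of the construction in \cite{N} and \cite{DMS}. What Theorem~\ref{thm.main} adds is the multiples of $8$ and the proof that no further size occurs. Automorphisms of finite support, and the splitting of an automorphism at a fiber that it fixes pointwise, are used in \cite{DMS} and \cite{MPS}. The group $K$ is a group shift, and Lemma~\ref{lem.basic} adapts standard facts about group shifts and group codes \cite{FT,K}. The induction in Section~\ref{sec.ind} is modeled on Kitchens' decomposition of group shifts \cite{K}.

\subsection{M\"oller's digraph}

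As reported in \cite[Section 3.2]{N}, M\"oller \cite{M} proposed a counterexample made of copies of $AC_8[2,2]$, which turned out not to be transitive. The tube $D_4$ shows that these copies can be glued to a HAT digraph after all. It has valency $4$ and fiber size $8$, against $6$ and $9$ for the smallest example of \cite{DMS,N}. The fiber size is least possible by Theorem~\ref{thm.main}, and the valency by \cite{MPS}. Corollary~\ref{cor.smallest} shows that $AC_8[2,2]$ is the only possibility of its size.

\subsection{On the arithmetic condition}

The sizes up to $64$ that admit a counterexample are
\[
8,\ 9,\ 16,\ 18,\ 24,\ 25,\ 27,\ 32,\ 36,\ 40,\ 45,\ 48,\ 49,\ 50,\ 54,\ 56,\ 60,\ 63,\ 64 .
\]
The classification of the finite simple groups enters only through \cite{LS}, and only when $n$ is four times an odd squarefree number. The three theorems of Section~\ref{sec.more} do not use it.

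\section{More on the associated digraph}\label{sec.more}

By Lemma~\ref{lem.known}, every twin-free involver has a blow-up that is the associated digraph of a tube. We now ask which blow-ups occur.

\subsection{Primitive involvers}

A permutation group is \df{quasiprimitive} if all its nontrivial normal subgroups are transitive. Primitive groups have this property.

\begin{thm}\label{thm.prim}
Let $T$ be a twin-free involver with $a$ sources and $b$ sinks.
\begin{enumerate}
\item[(a)] If $T[s,t]$ is the associated digraph of a tube, then $s,t\ge2$.
\item[(b)] Suppose that every edge-transitive subgroup of $\Aut(T)$ is quasiprimitive on the sources. Then $T[s,t]$ is the associated digraph of a tube if and only if $(s,t)=(kb,ka)$ for some integer $k\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $T[s,t]$ is the associated digraph of a tube. The group $G$ of Lemma~\ref{lem.chain} acts edge-transitively on $T$. Let $j$ be the largest index such that $G_j$ acts nontrivially on $T$. As $T$ is twin-free, the orbits of $G_j$ on the sources of $T$ have some length $a'>1$, and $a'\mid a_j$. The group $G_{j+1}$ preserves every class of twins, so $b_{j+1}\mid t$. By \eqref{eq.chain}, $a'\mid t$. Thus $t\ge2$, and $s\ge2$ by symmetry.

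In (b) we have $a'=a$, so $t=ka$ for some $k$. Since $as=bt$, also $s=kb$. The converse is Lemma~\ref{lem.known}.
\end{proof}

The hypothesis of (b) holds whenever $a$ is prime. It also holds for $K_{a,a}$ minus a perfect matching, $a\ge3$, whose edge-transitive groups are $2$-transitive. For these involvers the layerwise direct product is therefore optimal.

\begin{cor}\label{cor.smallest}
The unique smallest associated digraph of a counterexample is $AC_8[2,2]$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm.main}, a smallest one has $8$ sources. Write it as $T[s,t]$ with $T$ twin-free. Both parts of an involver have at least $3$ vertices, and $s,t\ge2$. So $s=t=2$, and $T$ is $AC_8$ or $K_{4,4}$ minus a perfect matching. Theorem~\ref{thm.prim}(b) excludes the latter.
\end{proof}

\subsection{Induction on the valency}\label{sec.ind}

To go further we pass to subgroups and quotients of $K$. We use Sylow theory for profinite groups \cite[Chapter 2]{W}.

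\begin{defn}
A \df{system} $(K,H)$ consists of a profinite group $K$, a continuous automorphism $\sigma$, a closed $\sigma$-invariant subgroup $H$, and closed normal subgroups $K_i$, $i\in\Z$, such that
\begin{enumerate}
\item[(i)] $\sigma(K_i)=K_{i+1}$ is a subgroup of finite index in $K_i$, and $\bigcap_iK_i=1$;
\item[(ii)] $K$ is topologically generated by $H$ and by finite normal subgroups contained in $\bigcup_iK_i$.
\end{enumerate}
The \df{valency} of the system is $[HK_0:HK_1]$.
\end{defn}

By Lemma~\ref{lem.basic}, a tube gives a system of the same valency. In any system, $\bigcap_iHK_i=H$ by compactness. So the valency is $1$ only if $H=K$. Factoring out the core of $H$ gives a system of the same valency.

Let $(K,H)$ have valency $d$, and let $L\ge H$ be a closed $\sigma$-invariant subgroup that itself satisfies (ii). Then $(K,L)$ is a system, and so is $(L,H)$ with the subgroups $L\cap K_i$. If $X^*$ denotes the image of $X\cap K_0$ in $K_0/K_1$, their valencies are $[K^*:L^*]$ and $[L^*:H^*]$. \emph{So the two valencies have product $d$}, and both are smaller than $d$ if $H<L<K$.

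\begin{lemma}\label{lem.red}
Let $(K,H)$ be a system of valency $d>1$ with $H$ core-free. There is a finite minimal normal subgroup $F$ of $K$ with $F\le K_0$ and $F\not\le K_1$. Let $N$ be the closed subgroup generated by the groups $F_i=\sigma^i(F)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $(K,HN)$ and $(HN,H)$ are systems of valencies $d_1,d_2<d$ with $d_1d_2=d$.
\item[(b)] $K=HN$, $|F|\le d!$, and $N$ is an elementary abelian $p$-group with $p\mid d$.
\item[(c)] $K=HN$, $|F|\le d!$, the group $F$ is a direct product of nonabelian simple groups, and $N$ is the Cartesian product $\prod_iF_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H\ne K$, condition (ii) provides a finite minimal normal subgroup in some $K_i$, and a suitable power of $\sigma$ maps it to a group $F$ as required. The $F_i$ are distinct minimal normal subgroups, so they commute. If $F$ is abelian, then $N$ is an elementary abelian $p$-group. Otherwise every finite continuous quotient of $N$ is a product of nonabelian simple groups. Then $N$ has trivial center, and conjugation gives an isomorphism $N\to\prod_i\operatorname{Inn}(F_i)$.

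As $H$ is core-free, $F\not\le H$. So (a) holds unless $K=HN$. In that case choose $i$ with $F\le HK_i$ and $F\not\le HK_{i+1}$, and let $HK_i$ act on the $d$ cosets of $HK_{i+1}$. The kernel of $F$ in this action is normalized by $H$ and by $N$, so it is trivial. Hence $|F|\le d!$. The orbits of $F$ have length dividing $d$, so $p\mid d$ in the abelian case.
\end{proof}

\subsection{Alternating cycles}

\begin{prop}\label{prop.exp}
Let $(K,H)$ be a system of valency $d$. Let $Y$ and $J$ be open subgroups with $H\le Y\trianglelefteq J$. Then the exponent of $J/Y$ divides $d$.
\end{prop}

\begin{proof}
We use induction on $d$, and may assume that Lemma~\ref{lem.red} applies.

In case (a), the exponent of $JN/YN$ divides $d_1$, and that of $(J\cap HN)/(Y\cap HN)$ divides $d_2$. For $g\in J$ we get $g^{d_1}\in J\cap YN=Y(J\cap N)$, and so $g^{d_1d_2}\in Y$.

In the other cases $J=H(J\cap N)$, so $J/Y\cong(J\cap N)/(Y\cap N)$. This settles case (b). In case (c), let $\pi_i:N\to F_i$ be the projections, and put $H_i=\pi_i(H\cap N)$ and $e=[F_i:H_i]$.

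Suppose that $e=1$. Then $Y\cap N$ contains the product of all but finitely many $F_i$ and projects onto every simple factor of $N$. A subdirect product of finitely many nonabelian simple groups is a product of diagonal subgroups \cite[p.~328]{S}, and is therefore its own normalizer. Hence $J=Y$.

Suppose that $e>1$, and put $L=H\prod_iH_i$. This group is closed and $\sigma$-invariant, and the $H_i$ are finite normal subgroups of $L$. We claim that $(K,L)$ has valency $e$. Put $N_i=\prod_{j\ge i}F_j\le K_i$. The closed subgroup $W=L\prod_{j\ne0}F_j$ has index $e$ in $K$, so it contains some $K_c$. Then
\[
LK_c\le\bigcap_{j\le0}\sigma^j(W)=LN_1\le LK_1 .
\]
So $[LK_i:LN_i]$ is finite and independent of $i$, which gives $[LK_0:LK_1]=[LN_0:LN_1]=e$. Thus $(L,H)$ has valency $d/e$.

Let $p$ be a prime. Take a Sylow $p$-subgroup $P$ of $J\cap N$ that contains a Sylow $p$-subgroup $Q$ of $H\cap N$. Since $\pi_i(Q)$ is a Sylow subgroup of $H_i$, its index in the $p$-group $\pi_i(P)$ divides $e$. For $g\in P$ it follows that $\pi_i(g)^e\in\pi_i(Q)$ for all $i$, so $g^e\in J\cap L$. By induction, applied to $(L,H)$, we get $g^d\in Y$. So every Sylow subgroup of $J/Y$ has exponent dividing $d$, and so has $J/Y$.
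\end{proof}

\begin{thm}\label{thm.cycle}
Let $k\ge3$. Then $AC_{2k}[s,t]$ is the associated digraph of a tube if and only if $s=t$ and $k\mid2s$.
\end{thm}

\begin{proof}
Existence follows from Lemmas~\ref{lem.known} and~\ref{lem.half}. Conversely, suppose that a tube has this associated digraph. Then $s=t$, and the valency is $2s$. The group $J$ from the proof of Lemma~\ref{lem.chain} acts edge-transitively on $AC_{2k}$. Let $Y$ be the kernel. The group $\Aut(AC_{2k})$ is dihedral of order $2k$ and acts regularly on the edges. Hence $H\le Y$, and $J/Y$ has an element of order $k$. Proposition~\ref{prop.exp} gives $k\mid2s$.
\end{proof}

\subsection{Fixed valency}

Conjecture~\ref{conj} predicts a single associated digraph for each valency $d$, with $2d$ vertices. For $d\ge2$ the fibers can be arbitrarily large, as the examples of McKay and Praeger \cite[Remark 3.4]{CPW} show. The associated digraph cannot.

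\begin{prop}\label{prop.orbit}
There is a function $f$ with the following property. If $(K,H)$ is a system of valency $d$ and $\Lambda\le K$ is generated by $m$ elements, then $[\Lambda:\Lambda\cap H]\le f(m,d)$.
\end{prop}

\begin{proof}
Below, ``bounded'' means bounded in terms of $m$ and $d$. By Schreier's lemma, a subgroup of bounded index in $\Lambda$ has a bounded number of generators. We use induction on $d$, and may assume that Lemma~\ref{lem.red} applies. In case (a), apply the induction hypothesis first to $\Lambda$ in $(K,HN)$ and then to $\Lambda\cap HN$ in $(HN,H)$.

In cases (b) and (c), $\Lambda$ acts by conjugation on each $F_i\cong F$. There are at most $|\Aut(F)|^m$ homomorphisms $\Lambda\to\Aut(F)$. So the centralizer $C$ of $N$ in $\Lambda$ has bounded index, and is generated by a bounded number of elements $c_j$. Choose $n_j\in N$ with $n_jH=c_jH$, and let $E$ be the group generated by the $n_j$. Since $C$ commutes with $N$, we have $c_j^{\pm1}gH=gn_j^{\pm1}H$ for all $g\in N$. Hence $[C:C\cap H]\le|E|$.

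Finally, $|E|$ is bounded. This is clear in case (b). In case (c) it holds because the boundedly many homomorphisms $E\to F$ separate the elements of $E$.
\end{proof}

\begin{lemma}\label{lem.large}
For every $m\ge1$ there is a tube of valency $2^{m+1}$ whose associated digraph has $2^{m^2+m+1}$ sources.
\end{lemma}

\begin{proof}
Put $r=m^2$, and let $\beta_1,\dots,\beta_r$ be the bilinear forms $(u,v)\mapsto u_\mu v_\nu$ on $\F_2^m$. The vertices of the $i$th fiber are the tuples
\[
(i;\ x_i,\dots,x_{i+r-1};\ y^i_0,\dots,y^i_r),\qquad x_j\in\F_2^m,\quad y^i_t\in\F_2 .
\]
A vertex of fiber $i$ is joined to a vertex of fiber $i+1$ if their common coordinates $x_{i+1},\dots,x_{i+r-1}$ agree and
\begin{equation}\label{eq.edge}
y^{i+1}_t=y^i_{t-1}+\beta_t(x_i,x_{i+r})\qquad(1\le t\le r).
\end{equation}
The coordinates $x_{i+r}$ and $y_0^{i+1}$ are free, so the valency is $2^{m+1}$. Choosing them to be $0$ repeatedly leads from any vertex to the zero line, so the digraph is connected.

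Besides the translation, there are two kinds of automorphisms. For $c\in\Z$, the map $\eta_c$ adds $1$ to all $y^i_t$ with $i-t=c$. For $j\in\Z$ and $w\in\F_2^m$, the map $\theta_{j,w}$ adds $w$ to $x_j$ and, for each $1\le t\le r$, adds
\begin{align*}
\beta_t(w,x_{j+r})&\quad\text{to}\quad y^{j+1+h}_{t+h}&&(0\le h\le r-t),\\
\beta_t(x_{j-r},w)&\quad\text{to}\quad y^{j-r-h}_{t-1-h}&&(0\le h\le t-1).
\end{align*}
This is well defined, because $x_{j+r}$ is a coordinate in the fibers $j+1,\dots,j+r$, and $x_{j-r}$ is a coordinate in the fibers $j-2r+1,\dots,j-r$. For $i=j$ and $i=j-r$, the terms with $h=0$ compensate for the change of $\beta_t(x_i,x_{i+r})$ in \eqref{eq.edge}. For all other $i$, the coordinates $y^{i+1}_t$ and $y^i_{t-1}$ change by the same amount. So $\theta_{j,w}$ is an automorphism.

Given an arc, finitely many maps $\theta_{j,w}$ make all its $x$-coordinates zero. Then $y^i_t$ depends only on $i-t$ along the arc, and finitely many maps $\eta_c$ move the arc into the zero line. So the digraph is HAT.

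In the layer between the fibers $0$ and $1$, fix $x_1,\dots,x_{r-1}$. What remains is $T[2,2]$, where the sources and the sinks of $T$ are pairs of a vector and an $m\times m$ matrix, and $(u,Y)$ is joined to $(v,Y+uv^{\mathsf T})$. The walk
\[
(0,Y)\to(v,Y)\leftarrow(u,Y+uv^{\mathsf T})\to(0,Y+uv^{\mathsf T})\leftarrow(0,Y+uv^{\mathsf T})
\]
shows that $T$ is connected, since the matrices $uv^{\mathsf T}$ span. So $T[2,2]$ is the associated digraph.
\end{proof}

\begin{thm}\label{thm.finite}
For each $d$, the tubes of valency $d$ have only finitely many associated digraphs up to isomorphism. If $d\ge4$ is a power of $2$, one of them has $4d^{\,\log_2d-1}$ vertices.
\end{thm}

\begin{proof}
Let $\Delta$ be the component of $(z_0,z_1)$ in its layer. Choose $2d$ elements of $U_0\cup U_1$ that map $(z_0,z_1)$ to all edges with source $z_0$ or sink $z_1$. As $\Delta$ is connected, they generate a group $\Lambda$ that is transitive on the edges of $\Delta$. Since $H$ fixes $(z_0,z_1)$, Proposition~\ref{prop.orbit} shows that $\Delta$ has at most $f(2d,d)$ edges. The second statement is Lemma~\ref{lem.large}.
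\end{proof}

The upper bound given by this proof is of tower type, far above the lower bound. We do not know the true order of growth, nor which blow-ups of an arbitrary involver occur.

\end{document}
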